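\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\PS{{\rm P}}\def\ES{{\rm E}}
\def\bE{\mathbf E}\def\bQ{\mathbf Q}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cM{\mathcal M}\def\cY{\mathcal Y}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Quenched versus annealed Lyapunov exponents for the parabolic Anderson model with voter catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial u/\partial t=\kappa\Delta u+\gamma\xi u$ on $\Z^d$, where the catalyst $\xi$ is the voter model in equilibrium. G\"artner, den Hollander and Maillard conjectured that the quenched Lyapunov exponent $\lambda_0$ lies strictly below the annealed exponent $\lambda_1$ for all $\kappa$ when $d\le5$, and that the two coincide for large $\kappa$ when $d\ge6$.

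We prove this for the nearest-neighbor model in every dimension $d\ge3$ except the marginal dimension $d=6$, which remains open. In $d=5$ we obtain full intermittency, $\lambda_0<\lambda_1<\lambda_2<\cdots$, for all values of the parameters. In $d\ge7$ any finite number of the exponents coincide once $\kappa$ is large, however strong the coupling $\gamma$. The latter result holds for general spin systems at the boundary $M=\epsilon$ of the Dobrushin regime, and holds from $d=3$ on when $M<\epsilon$. The proofs use neither reversibility nor a spectral gap.
\end{abstract}

\section{Introduction}

The model and its Lyapunov exponents are set up in Sections~\ref{S1.1}--\ref{S1.2}. Earlier work is recalled in Section~\ref{S1.3}. The theorems are stated in Section~\ref{S1.4} and commented on in Section~\ref{S1.5}.

\subsection{Parabolic Anderson model}\label{S1.1}

For $\kappa,\gamma\in(0,\infty)$, let $u$ solve
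\begin{equation}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\gamma\xi(x,t)u(x,t),\qquad u(\cdot,0)=\delta_0,
\end{equation}
on $\Z^d\times[0,\infty)$, where $\Delta u(x)=\sum_{y\sim x}[u(y)-u(x)]$. One may think of $u$ as the mean density of a reactant that diffuses and that branches in the presence of a catalyst $\xi$. The catalyst is a stationary $\{0,1\}$-valued field with law $\PP$, defined for all $t\in\R$. We treat two cases.

\begin{itemize}
\item[(1)] \emph{Voter Model} (VM) [Liggett \cite{L}, Chapter V]. Here $d\ge3$, and each site copies a uniformly chosen nearest neighbor at rate $1$. The process is in its ergodic equilibrium with density $\rho\in(0,1)$.

\item[(2)] \emph{Dobrushin Spin Systems} (DSS) [Liggett \cite{L}, Chapters I and III]. The flip rates $c(x,\eta)$ have finite range and are invariant under translations and under $x\mapsto-x$. With $\eta^y$ the configuration $\eta$ flipped at $y$, put $\Gamma(0)=0$ and
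\[
\Gamma(y)=\sup_\eta|c(0,\eta^y)-c(0,\eta)|\ \ (y\ne0),\quad
M=\sum_y\Gamma(y),\quad
\epsilon=\inf_\eta[c(0,\eta)+c(0,\eta^0)].
\]
We require one of the following:
\begin{itemize}
\item[(a)] $M<\epsilon$ and $d\ge3$;
\item[(b)] $M=\epsilon$, the support of $\Gamma$ spans $\R^d$, and $d\ge7$.
\end{itemize}
The process is ergodic in time, and its equilibrium is the weak limit obtained from a Bernoulli product measure. (In case (a) this is automatic.)
\end{itemize}

\noindent\emph{Note:} VM has $M=\epsilon=1$, so it is a DSS when $d\ge7$. Case (a) includes the stochastic Ising model at high temperature.

\subsection{Lyapunov exponents}\label{S1.2}

The \emph{quenched} and the \emph{annealed} exponents are
\begin{equation}
\lambda_0=\lim_{t\to\infty}\frac1t\log u(0,t),\qquad
\lambda_p=\lim_{t\to\infty}\frac1{pt}\log\EE[u(0,t)^p],\quad p\in\N.
\end{equation}
The first limit exists a.s.\ and in mean (\cite{GHM}, Theorem 1.1), is constant by ergodicity, and is at least $\gamma\EE[\xi(0,0)]$. The others exist wherever we use them (Sections~\ref{S3.1} and \ref{S4.4}), and $\lambda_0\le\lambda_1\le\lambda_2\le\cdots\le\gamma$.

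Let $X$, with law $\PS$, be simple random walk with rate $2d\kappa$ started at $0$, and define
\begin{equation}\label{Z}
Z_t=\ES\Big[\exp\Big(\gamma\int_0^t\xi(X_s,-s)\,ds\Big)\Big].
\end{equation}
By the Feynman--Kac formula and stationarity, $u(0,t)$ has the law of the contribution to $Z_t$ from the event $\{X_t=0\}$.

\subsection{Literature}\label{S1.3}

\subsubsection{Environments that are independent in time}

For white noise the exponents stay apart in $d=1,2$ and merge for large $\kappa$ in $d\ge3$ (Carmona and Molchanov \cite{CM}, Greven and den Hollander \cite{GH}). Lacoin \cite{La} showed how spatial correlations modify this dichotomy. Directed polymers in certain strongly mixing time-correlated fields were studied by Chen \cite{C}.

\subsubsection{The voter model}

G\"artner, den Hollander and Maillard \cite{GHM10} analyzed the annealed exponents for $u(\cdot,0)\equiv1$. They proved that these equal $\gamma$ when $d\le4$, while for $d\ge5$ they tend to $\rho\gamma$ as $\kappa\to\infty$ and are distinct for small $\kappa$. For $d=5$ they conjectured asymptotics that would make them distinct for large $\kappa$ too. Maillard, Mountford and Sch\"opfer \cite{MMS} proved that $\lambda_p<\gamma$ when $d\ge5$.

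The quenched exponent was introduced in \cite{GHM}. Figs.~7--9 of that paper conjecture the following picture for VM: $\lambda_0(\kappa)\to\rho\gamma$ as $\kappa\to\infty$; $\lambda_0<\lambda_1$ for all $\kappa$ when $d\le5$; and $\lambda_0=\lambda_1$ for large $\kappa$ when $d\ge6$. Erhard, den Hollander and Maillard \cite{EHM1,EHM2} developed a theory for general $\xi$. They obtained the limit as $\kappa\to\infty$ under a hyper-mixing condition, whose validity for VM they left open.

\subsection{Main results}\label{S1.4}

There are three theorems, ordered by dimension. Each holds for all $\gamma\in(0,\infty)$ and, for VM, all $\rho\in(0,1)$.

\begin{theorem}\label{T1}
For VM in $d\ge3$, $\lambda_0(\kappa)<\gamma$ for all $\kappa\in(0,\infty)$ and $\lim_{\kappa\to\infty}\lambda_0(\kappa)=\rho\gamma$. In particular, $\lambda_0(\kappa)<\lambda_1(\kappa)=\gamma$ when $d=3,4$.
\end{theorem}

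\begin{theorem}\label{T2}
For VM in $d=5$ and every $\kappa\in(0,\infty)$,
\[
\lambda_0(\kappa)<\lambda_1(\kappa)<\lambda_2(\kappa)<\cdots.
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\xi$ be a DSS, for instance VM in $d\ge7$. For every $p\in\N$ there is a $\kappa_p<\infty$ such that, for $\kappa\ge\kappa_p$,
\[
\lambda_0(\kappa)=\lambda_1(\kappa)=\cdots=\lambda_p(\kappa).
\]
Moreover, for these $\kappa$ the variables $e^{-\lambda_1t}Z_t$, $t\ge0$, are bounded in $L^p(\PP)$ and their means are bounded away from $0$.
\end{theorem}

The proofs occupy Sections~\ref{S2}, \ref{S3} and \ref{S4}, in this order.

\subsection{Discussion and open problems}\label{S1.5}

{\bf 1.} The role of the dimension can be guessed from the covariance of VM, which is of order $(|x|^2+t)^{1-d/2}$. Two diffusive paths therefore interact with total strength $\int^\infty t^{2-d/2}dt$, and so do the past and the future of one path. This is finite only for $d>6$. In $d=6$ it diverges logarithmically, and we do not know which behavior occurs.

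\step{2} Theorem~\ref{T2} has no small parameter. Since VM is not reversible, spectral methods give no bound on how far the annealed path travels, and even ballistic motion has to be excluded. We argue by contradiction. If $\lambda_0=\lambda_1$, then there is a path that rarely uses pieces of small annealed weight (Proposition~\ref{freq}). Slow pieces have small weight, because successive copies of them attract each other (Proposition~\ref{slow}). Fast pieces have small weight, because they can be folded in many ways (Proposition~\ref{fast}). Both effects set in at displacement $t/\log t$. The two regimes overlap because the attraction of a curve to itself diverges logarithmically in $d=5$.

\step{3} For Theorem~\ref{T3} we first integrate out the walk between integer times. For large $\kappa$ this produces a weakly coupled problem, uniformly in the positions at integer times, even when $\gamma$ is large.

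\step{4} Several ideas are borrowed. The representation by coalescing walks born along the path, and its superadditivity, come from \cite{GHM10}. The near-independence of walks from distant blocks is used in \cite{MMS} and by R\'ath and Valesin \cite{RV}. Proposition~\ref{freq} is modeled on the criterion of Comets and Vargas \cite{CV}, and folding goes back to Hammersley and Welsh \cite{HW}. Section~\ref{S4} combines the second moment method \cite{B}, coupling bounds in the spirit of \cite{CCKR}, and a kernel estimate as in \cite{KV}. The annealed path measure was viewed as a one-dimensional Gibbs measure, for moving traps, by Athreya, Drewitz and Sun \cite{ADS}.

\step{5} The following questions are not settled here:
\begin{itemize}
\item Do the exponents merge in $d=6$?
\item In $d\ge7$, is $\{\kappa\colon\lambda_0=\lambda_1\}$ a half-line?
\item Does Theorem~\ref{T2} extend to voter kernels that are not nearest-neighbor?
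\end{itemize}

\section{Proof of Theorem \ref{T1}}\label{S2}

From now on $|\cdot|$ is the supremum norm, $q_t$ is the transition kernel of rate-$1$ simple random walk, and $G=\int_0^\infty q_t\,dt$. Paths are right-continuous and nearest-neighbor. Constants $c,C\in(0,\infty)$ may change from line to line. In this section they do not depend on $\kappa$.

\subsection{Two basic estimates}

The processes $\cM_y(r)=\xi(y,r)-\int_0^r\frac1{2d}\Delta\xi(y,s)\,ds$ have martingale increments in the filtration $(\cF_r)$ of $\xi$. They jump by $\pm1$ at rate at most $1$ and have no common jumps. The exponential martingale gives, for deterministic $h$,
\begin{equation}\label{mart}
\log\EE\exp\Big(\sum_y\int h(y,r)\,d\cM_y(r)\Big)\le e^{\|h\|_\infty}\|h\|_2^2 .
\end{equation}
Since $\EE[\xi(x,t)\mid\cF_{t-\tau}]=\sum_yq_\tau(x-y)\xi(y,t-\tau)$ tends to $\rho$ in $L^2$ as $\tau\to\infty$, we have
\begin{equation}\label{rep}
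\xi^\tau(x,t):=\EE[\xi(x,t)\mid\cF_{t-\tau}]-\rho=\sum_y\int_{-\infty}^{t-\tau}q_{t-r}(x-y)\,d\cM_y(r),\quad\tau\ge0.
\end{equation}
We also need a counting bound. For paths from $0$ with at most $J\ge n$ jumps, the number of possible sequences of positions at $n$ given times is at most
\begin{equation}\label{count}
(CJ/n)^{dn}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Let $T,\tau\ge1$. Paths with more than $C(1+\kappa)T$ jumps contribute at most $\frac12\le\frac12Z_T$ to $Z_T$, and we discard them. We split $\xi-\rho=\xi^\tau+(\xi^0-\xi^\tau)$.

\step{1} Fix $\sigma\ge1$ and $s\in[0,\sigma\wedge T)$, and let $n$ be the number of $k\ge0$ with $s+k\sigma<T$. For fixed sites $x_k$, the sum $\sum_k(\xi^\sigma-\xi^{2\sigma})(x_k,-s-k\sigma)$ is a stochastic integral with $\|h\|_\infty\le C\sigma^{-3/2}$ and $\|h\|_2^2\le Cn\sigma^{-1/2}$, because its terms use disjoint time intervals. Apply \eqref{mart} to $\sigma^{1/4}h$ and use \eqref{count}. The expected maximum of the sum over the remaining paths is then at most $Cn\sigma^{-1/4}\log((2+\kappa)\sigma)$. Integrating over $s$ and summing over $\sigma=2^j\tau$, $j\ge0$, we get
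\begin{equation}\label{far}
\EE\sup_X\int_0^T\xi^\tau(X_s,-s)\,ds\le CT\tau^{-1/4}\log((2+\kappa)\tau).
\end{equation}

\step{2} For a fixed path, $\int_0^T(\xi^0-\xi^\tau)(X_s,-s)\,ds$ is a stochastic integral with $\|h\|_\infty\le G(0)$ and
\[
\|h\|_2^2\le\int_0^TV_s\,ds,\qquad V_s=\int_{(s-\tau)\vee0}^sG(X_s-X_{s'})\,ds'.
\]
Write $\lambda_0^\theta$ for the quenched exponent with coupling constant $\theta\le\gamma$. By \eqref{mart}, \eqref{far} and Jensen's inequality,
\begin{equation}\label{lth}
\lambda_0^\theta\le\rho\theta+C\theta\tau^{-1/4}\log((2+\kappa)\tau)+\limsup_{T\to\infty}\frac1T\log\ES\exp\Big(C\theta^2\int_0^TV_s\,ds\Big).
\end{equation}

\step{3} The last term is at most $C\theta^2\tau$. Also $\lambda_0\le\gamma-\theta+\lambda_0^\theta$, because $\xi\le1$. Taking first $\tau$ large and then $\theta$ small gives $\lambda_0<\gamma$.

Next, $\sup_x\ES\,G(x+X_v)\le C(\kappa v)^{-1/2}$. Hence the conditional expectation of $\int_a^{a+1}V_s\,ds$ given the path up to time $a$ is at most $C\tau\kappa^{-1/2}$. Take $\theta=\gamma$ and $\tau=\kappa^{2/5}$. By Khasminskii's lemma, the last term in \eqref{lth} is at most $C\kappa^{-1/10}$ for large $\kappa$. Thus $0\le\lambda_0-\rho\gamma\le C\kappa^{-1/10}\log\kappa$.

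Finally, $t^{-1}\log\EE Z_t\to\gamma$ when $d\le4$ (\cite{GHM10}, Theorem 1.5(i)), and this limit is $\lambda_1$ by \eqref{sup} below.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Sections~\ref{S3.1}--\ref{S3.2} deal with the dual process. Sections~\ref{S3.3}--\ref{S3.5} contain the three propositions announced in Section~\ref{S1.5}, and Section~\ref{S3.6} combines them. Constants may now depend on $\kappa$. We put $\beta=\log(1/\rho)$, and from Section~\ref{S3.2} on $d=5$.

\subsection{Coalescing random walks}\label{S3.1}

Let $f\ge0$ be a function on $\Z^d\times\R$ with $\sum_xf(x,s)\le\theta1_I(s)$, where $I$ is bounded. Write $\langle f,\xi\rangle=\sum_x\int f(x,s)\xi(x,-s)\,ds$.

Particles are born at the points $(x_i,t_i)$, $t_1<t_2<\cdots$, of a Poisson process with intensity $f$. Particle $i$ follows an independent rate-$1$ simple random walk $Y_i(s)$, $s\ge t_i$, which remains defined after the particle's death. When two living particles occupy the same site, \emph{the older one dies}. Let $N$ be the number of particles that never die, and $K_\tau$ the number that die at an age greater than $\tau$.

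Given the births, the probability that $\xi(x_i,-t_i)=1$ for all $i$ is the expectation of $\rho^N$ (\cite{GHM10}, Lemma 1.1). Hence
\begin{equation}\label{dual}
w(f):=\EE\,e^{\langle f,\xi-1\rangle}=\bE[\rho^N].
\end{equation}
For a path $\varphi$ we take $f(x,s)=\gamma1\{\varphi(s)=x\}$ and write $w(\varphi)$.

Let $\bQ$ be the law of the particle system tilted by $\rho^N$. Under $\bQ$ the births form a mixture of Poisson processes with intensities $f\xi$. They are therefore \emph{stochastically dominated} by the original Poisson process.

The trajectories of the living particles form a forest, whose vertices are the births and the deaths. An \emph{edge} is the finite piece of trajectory between two consecutive vertices. For $b\in\Z$, let $K^{(b)}$ be the number of edges whose two ends lie on different sides of the hyperplane $\{x^1=b+\frac12\}$, where $x^1$ is the first coordinate of $x$.

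\begin{lemma}\label{comp}
{\rm(i)} Replace the death rule by any non-anticipating rule that removes a particle only when it shares its site with another living particle. The number $N'$ of survivors satisfies $\bE[\rho^{N'}]\le w(f)$. In particular, $w(f+f')\ge w(f)w(f')$.\\
{\rm(ii)} Let $f_-$ and $f_+$ be the restrictions of $f$ to $\{x^1\le b\}$ and $\{x^1>b\}$. Then $w(f_-)w(f_+)\ge w(f)\exp(-\beta\,\bQ[K^{(b)}])$.
\end{lemma}

\begin{proof}
(i) Declare each particle active at birth. When two active particles meet, deactivate one. When the rule removes an active particle, pass its status to a particle at the same site. The active particles form a coalescing system and are all alive, which gives the first claim. For the second, let the two populations ignore each other.

(ii) Color each particle by the side on which it is born. When two different colors merge, give the survivor the color of the side where this happens. At the same site create an independently moving ghost of the other color, which disappears upon meeting any particle or ghost of its own color. Ghosts included, each color performs coalescing random walks, and the two colors are independent. Hence $w(f_-)w(f_+)\ge\bE[\rho^{N+n}]$, where $n$ is the number of two-colored mergers.

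At such a merger, trace the color of the opposite side backwards along the forest, up to the first vertex lying on that opposite side. All vertices passed on the way are one-colored mergers. The last edge crosses the hyperplane, and it determines the merger we started from. So $n\le K^{(b)}$, and Jensen's inequality completes the proof.
\end{proof}

By part (i), $\log\EE Z_t$ and $\log\EE[u(0,t)^p]$ are superadditive, so the $\lambda_p$ exist. Let $a(x)$ be the contribution of $\{X_t=x\}$ to $\EE Z_t$. Part (i) and symmetry give $\EE u(0,2t)\ge\sum_xa(x)^2\ge ct^{-2d}(\EE Z_t)^2$ for large $t$. Therefore
\begin{equation}\label{sup}
\lambda_1=\lim_{t\to\infty}t^{-1}\log\EE Z_t=\sup_{t>0}t^{-1}\log\EE Z_t.
\end{equation}
For a set $\cA$ of paths of duration $t$ starting at $0$, define its \emph{weight}
\begin{equation}
z(\cA)=e^{(\gamma-\lambda_1)t}\,\ES[w(X);X\in\cA].
\end{equation}
By \eqref{sup}, $z(\cA)\le1$.

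\subsection{Late coalescence}\label{S3.2}

Let $\cY_\tau$ be generated by the births and by all trajectories up to age $\tau$. A particle can only be killed by a younger one. Hence the number $N+K_\tau$ of particles alive at age $\tau$ is $\cY_\tau$-measurable. Put $w_\tau(f)=\bE[\rho^{N+K_\tau}]\le w(f)$ and
\[
\Pi(\tau)=\frac{|I|}\tau+\iint_{I\times I}\frac{ds\,ds'}{(\tau+|s-s'|)^{3/2}}\le C|I|\tau^{-1/2},\qquad\tau\ge1.
\]

\begin{lemma}\label{late}
For $\tau\ge1$, with $C$ depending only on $\theta$ and $\rho$,
\[
\bQ[K_\tau]\le C\Pi(\tau),\qquad w(f)\le e^{C\Pi(\tau)}w_\tau(f).
\]
If $f=\sum_kf_k$ and the time supports of the $f_k$ are at mutual distance at least $\tau$, then
\begin{equation}\label{dec}
w(f)\le e^{C\Pi(\tau)}\prod_kw(f_k).
\end{equation}
\end{lemma}

\begin{proof}
The second claim follows from the first, because $w_\tau/w=\bQ[\rho^{K_\tau}]\ge e^{-\beta\bQ[K_\tau]}$. The third follows from the second, because $w_\tau(f)=\prod_kw_\tau(f_k)$. We prove the first by a recursion in $\tau$.

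\step{1} For $\tau\ge0$, let $\cG_i$ be generated by $\cY_\tau$ and the trajectories $Y_j$, $j>i$. Let $\Xi_i\ge0$ be a function of $\cG_i$ and $Y_i$. The product $\Xi^*=\prod_ie^{\Xi_i}/\bE[e^{\Xi_i}\mid\cG_i]$ has conditional mean $1$ given $\cY_\tau$. Thus $\bQ[\rho^{K_\tau}\Xi^*]=w_\tau/w\le1$, and Jensen's inequality gives
\begin{equation}\label{ent}
\bQ\Big[\sum_i\Xi_i\Big]\le\beta\,\bQ[K_\tau]+\bQ\Big[\sum_i\log\bE[e^{\Xi_i}\mid\cG_i]\Big].
\end{equation}
For $\tau=0$ the first term on the right is at most $C|I|$.

Let $J_j(s)$ be the number of jumps of $Y_j$ by age $s$, and $R_j=\sup_s(J_j(s)-2s)$. Under the untilted law, $R_j$ exceeds $x$ with probability at most $e^{-x}$. So \eqref{ent} with $\tau=0$ yields
\begin{equation}\label{R}
\bQ\Big[\sum_jR_j\Big]\le C|I|.
\end{equation}

\step{2} Let $\tau\ge1$, $\sigma\ge2\tau$ and $j>i$. Given $\cG_i$, the untilted probability that $Y_i$ visits a given site during the ages $[a,a+1]$, $a\ge2\tau$, is at most $Ca^{-5/2}$. Sum this over unit time intervals and over the sites that $Y_j$ visits in them, using summation by parts. The conditional probability that $Y_i$ meets $Y_j$ after age $\sigma$ is thus at most
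\begin{equation}\label{meet}
C(\sigma+t_j-t_i)^{-3/2}+CR_j(\sigma+t_j-t_i)^{-5/2}.
\end{equation}
Let $P_i$ be the conditional probability that $Y_i$ meets some $Y_j$, $j>i$, after age $2\tau$. Taking for $\Xi_i$ the indicator of this event times $8\beta$, we get from \eqref{ent}
\begin{equation}\label{rec}
\bQ[K_{2\tau}]\le\tfrac18\bQ[K_\tau]+C\,\bQ\Big[\sum_iP_i\Big].
\end{equation}

\step{3} Put $\pi_i=\sum_j(\tau+|t_i-t_j|)^{-3/2}$, and call $i$ crowded if $\pi_i\ge1$. By Poisson domination,
\begin{equation}\label{pi}
\bQ\Big[\sum_i\pi_i^2\Big]\le C|I|/\tau.
\end{equation}
So the crowded $i$ contribute at most $C|I|/\tau$ to \eqref{rec}.

For any $j$, the sum of $(\tau+|t_i-t_j|)^{-3/2}$ over the uncrowded $i$ is at most $2^{3/2}\pi_{i_0}\le2^{3/2}$, where $i_0$ is the uncrowded particle born closest in time to $j$. By \eqref{R}, the second term in \eqref{meet} therefore also contributes at most $C|I|/\tau$. In short, \emph{at the price $C|I|/\tau$ we may drop the second term in \eqref{meet} when estimating $\bQ[\sum_iP_i]$.}

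Poisson domination now gives $\bQ[\sum_iP_i]\le C\Pi(\tau)$. Since $\Pi(\tau)\le4\Pi(2\tau)$ and $\bQ[K_1]\le\theta|I|$, the claim follows from \eqref{rec} by induction.
\end{proof}

\subsection{A finite-volume criterion}\label{S3.3}

Call a number \emph{dyadic} if it is a power of $2$. The \emph{$L$-blocks} of a path are its restrictions to the intervals $[bL,(b+1)L]$, translated to start at the origin. Consider the hypothesis
\begin{equation}\label{H}
\PP\big(Z_T\ge e^{\lambda_1T-o(T)}\big)\ge e^{-o(T)},\qquad T\to\infty.
\end{equation}

\begin{proposition}\label{freq}
Assume \eqref{H}. There is a $C_0<\infty$ with the following property. Take finitely many sets $\cA_j$ of paths with dyadic durations $L_j\ge2$ and weights $z(\cA_j)\le e^{-a_j}$, $a_j>0$. Then for every large dyadic $T$ there is a path of duration $T$, with at most $C_0T$ jumps, such that for each $j$ at most a fraction $C_0a_j^{-1}\log L_j$ of its $L_j$-blocks lie in $\cA_j$.
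\end{proposition}

\begin{proof}
Paths with more than $CT$ jumps contribute at most $e^{-T}$ to $Z_T$, and we discard them. Fix one triple $(\cA,L,a)$, put $n=T/L$, and let
\[
Z_b(x)=e^{-\lambda_1L}\,\ES\Big[(1+e^a1_\cA(X))\exp\Big(\gamma\int_0^L\xi(x+X_s,-bL-s)\,ds\Big)\Big].
\]
Then $\EE Z_b(x)\le2$. Divide the indices $0\le b<n$ into $2L$ classes modulo $2L$, each with $n'=n/2L$ elements. Blocks in one class are separated in time by at least $L^2$, and for their union $\Pi(L^2)\le Cn'$. By \eqref{dec}, $\EE\prod_bZ_b(x_b)\le C^{n'}$ for any sites $x_b$, where the product runs over one class.

Let $\Sigma_i$ be the sum of these products for class $i$ over all sequences of starting sites that can occur. By \eqref{count}, $\EE\Sigma_i\le L^{Cn'}$. So, outside an event of probability $2Le^{-n'}$, we have $\prod_i\Sigma_i\le L^{Cn}$ with a larger $C$.

The paths with at least $\alpha n$ blocks in $\cA$ contribute at most $e^{-a\alpha n}\prod_i\Sigma_i$ to $e^{-\lambda_1T}Z_T$. For $\alpha=C_0a^{-1}\log L$ with $C_0$ large, this is at most $e^{-n}$ outside the above event. Both the contribution and the exceptional probability are exponentially small in $T$. By \eqref{H}, some path is not excluded by any of the finitely many triples.
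\end{proof}

\subsection{Slow paths}\label{S3.4}

Let $\varphi$ have dyadic duration $L$. Its \emph{skeleton} is $S=(\varphi(k))_{k=0}^L$. Divide $[0,L]$ into \emph{windows} of length $\ell$, the least dyadic number $\ge\sqrt L$. A \emph{dyadic cube} is a set $D=r(x+[0,1)^5)$ with $x\in\Z^5$ and dyadic side $r=r_D$. A window is \emph{attached} to $D$ if all its skeleton points, endpoints included, are within distance $r_D$ of $D$. Let $m_D(\varphi)$ be the total length of the windows attached to $D$.

\begin{proposition}\label{slow}
Let $L$ be large. Take finitely many dyadic cubes $D$ with $L^{4/5}\le r_D\le L$, and numbers $m_D\ge L^{9/10}$. The set $\cA$ of paths with $|\varphi(L)|\le L^2$ and $m_D(\varphi)\ge m_D$ for all these $D$ satisfies
\[
z(\cA)\le CL^{10}\exp\Big(-c\sum_D\frac{m_D^2}{Lr_D}\Big).
\]
\end{proposition}

\begin{proof}
In Steps 1--3 we fix a skeleton $S$ occurring in $\cA$, and show that many particles survive near each cube. Given $S$, the path consists of independent bridges, with law $\PS^S$. In Step 4 we let survivors from different copies of the path coalesce. Put $\tau=L^{3/2}$. For $I=[0,L]$ we have $\Pi(\tau)\to0$ as $L\to\infty$.

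\step{1} For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $n_0$ such that, for every $y$, some function $g_y(x,s)\in[0,\varepsilon]$ supported in $\{|x|\le|y|\vee n_0\}\times[\frac13,\frac23]$ satisfies
\[
\sum_xg_y(x,s)=3\ \ \text{ for }s\in[\tfrac13,\tfrac23],\qquad
\PS(X_s=x\mid X_1=y)\ge c_\varepsilon g_y(x,s).
\]
For $|y|\le n_0$, take $g_y$ uniform. For $|y|>n_0$, take three times the marginal of the bridge conditioned to make the minimal number of jumps. This condition has probability at least $e^{-5\kappa^2}$, and under it the modulus of the largest coordinate is binomial with parameters $|y|$ and $s$.

Let $g_k$ be the translate of $g_{S_{k+1}-S_k}$ by $(S_k,k)$. Fix $D$, let $U$ be the union of the windows attached to it, and put $g=\sum_{k\colon[k,k+1]\subset U}g_k$.

\step{2} Let $\varphi$ have skeleton $S$ and birth intensity $f$. Let $\hat\PP_\varphi$ be $\PP$ tilted by $e^{\langle f,\xi\rangle}$. We claim that, for suitable $\varepsilon$ and large $L$,
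\begin{equation}\label{zeros}
\hat\EE_\varphi\langle g,1-\xi\rangle\ge\tfrac12(1-\rho)|U|.
\end{equation}
Let $f'$ be $f$ with the $\ell$-neighborhood of $U$ deleted. For $\theta>0$ we have $w(f)\ge e^{-3\gamma|U|}w(f')$ and, by \eqref{dec},
\[
w(f+\theta g)\le w(f'+\theta g)\le w(f')\,w(\theta g)\exp(C_\theta L\ell^{-1/2}).
\]
By \eqref{rep}, $\langle g,\xi-\rho\rangle$ is a stochastic integral with
\[
\|h\|_\infty\le C\int_0^\infty(\varepsilon\wedge v^{-5/2})\,dv,\qquad
\|h\|_2^2\le C|U|\int_0^\infty v\,(\varepsilon\wedge v^{-5/2})\,dv.
\]
Both integrals vanish as $\varepsilon\downarrow0$. So \eqref{mart} gives $\log w(\theta g)\le-\theta(1-\rho-o_\varepsilon(1))|U|$ for fixed $\theta$. By Jensen's inequality,
\[
\hat\EE_\varphi\langle g,1-\xi\rangle\ge\frac1\theta\log\frac{w(f)}{w(f+\theta g)}
\ge\Big(1-\rho-o_\varepsilon(1)-\frac{3\gamma}\theta\Big)|U|-C_\theta L^{3/4}.
\]
Choose $\theta$ large, then $\varepsilon$ small, and use $|U|\ge L^{9/10}$, to obtain \eqref{zeros}.

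\step{3} Call a particle \emph{marked} if it is the only one born in its unit interval $[k,k+1)$ and it is alive at age $\tau$. Call it \emph{$D$-marked} if moreover $[k,k+1]\subset U$ and at age $\tau$ it is within distance $6r_D$ of $D$. We claim that, when the joint law of the bridges and the particles is tilted by $\rho^{N+K_\tau}$,
\begin{equation}\label{marked}
\text{the expected number of $D$-marked particles is at least }c\,m_D.
\end{equation}

First tilt by $\rho^N$ instead, with normalization $\bar w=\ES^S[w(X)]$. Let $\hat\PP$ be the corresponding mixture of the $\hat\PP_\varphi$. Fix $k$, and let a prime refer to the system without the births in $[k,k+1)$, with the bridges averaged. Let $e(x,s)$ be the probability that a new walk from $(x,s)$ avoids the living particles of that system. By duality,
\[
(1-\rho)\bE'[\rho^{N'}e(x,s)]
=\EE\,\ES^S\Big[(1-\xi(x,-s))\,e^{\gamma\int_{[0,L]\setminus[k,k+1)}(\xi(X_v,-v)-1)dv}\Big]
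\ge\bar w\,\hat\EE[1-\xi(x,-s)].
\]
Consider the event that there is exactly one birth in $[k,k+1)$, that it lies in the support of $g_k$, and that this particle meets no living particle. Its tilted probability is at least
\[
\bar w^{-1}\gamma e^{-\gamma}\rho\,c_\varepsilon\sum_x\int g_k(x,s)\,\bE'[\rho^{N'}e(x,s)]\,ds\ge c\,\hat\EE\langle g_k,1-\xi\rangle.
\]
Now require in addition that the particle moves at most $L^{4/5}$ by age $\tau$, so that it is $D$-marked. This lowers the probability by $o(1)$, because $e^{-\gamma}\bE'[\rho^{N'}]\le\bar w$ and $\sqrt\tau=o(L^{4/5})$. Passing to the tilt $\rho^{N+K_\tau}$ lowers it by at most the tilted probability of $\{K_\tau>0\}$, which is $o(1)$ by Lemma~\ref{late}. Summing over $k$ and using \eqref{zeros}, we get \eqref{marked}.

\step{4} Let $\cA_y$ be the part of $\cA$ with $\varphi(L)=y$, and let $z_\tau$ be defined like $z$ with $w_\tau$ in place of $w$. By Lemma~\ref{late}, $z(\cA_y)\le2z_\tau(\cA_y)$. Concatenate $2n$ pieces, taken alternately from $\cA_y$ and $-\cA_y$. The $n$ pieces from $\cA_y$ all start at $0$, and we mark particles in these pieces only.

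Call two marked particles \emph{linked} if they are at the same site at an integer time at which both have age at least $2\tau$. Use the following removal rule. Up to age $\tau$, particles die as usual, but only through particles of their own piece. Afterwards, when two particles become linked and neither has any other link so far, remove one of them. Let $K'$ be the number of removals of the second kind. By \eqref{sup}, Lemma~\ref{comp}(i) and Jensen's inequality,
\begin{equation}\label{gain}
1\ge z_\tau(\cA_y)^{2n}\exp(\beta\,\bE^\otimes[K']).
\end{equation}
Under $\bE^\otimes$ the pieces are independent, each restricted to $\pm\cA_y$ and tilted by its own factor $\rho^{N+K_\tau}$. After age $\tau$ the trajectories are independent random walks.

There is at most one marked particle per unit interval. So, given the data up to age $\tau$ and the trajectories $Y_i,Y_j$, the probability that a third particle is linked to $i$ or $j$ is at most $C\sum_{k\ge0}(\tau+k)^{-3/2}\le\frac12$. Hence $\bE^\otimes[K']$ is at least half the expected number of linked pairs.

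Let $i,j$ be $D$-marked, with $0\le t_j-t_i\le r_D^2$. At each integer time in $[t_j+3r_D^2,t_j+4r_D^2]$ they coincide with probability at least $cr_D^{-5}$. After a first coincidence, the expected number of further ones is bounded. Thus they are linked with probability at least $cr_D^{-3}$. A particle is $D$-marked for a bounded number of cubes of each side. The linking probability is therefore at least $c\sum_Dr_D^{-3}$, where the sum runs over all $D$ for which the pair qualifies.

For large $n$, at least $cnr_D^2/L$ pairs of distinct pieces are close enough in time. By \eqref{marked} and independence,
\[
\bE^\otimes[K']\ge c\sum_D\frac{nr_D^2}{L}\,m_D^2\,r_D^{-3}.
\]
Insert this into \eqref{gain} and sum over $|y|\le L^2$.
\end{proof}

\subsection{Fast paths}\label{S3.5}

For a path of dyadic duration $t$ and dyadic $L\le t$, put
\[
\Theta_L(\varphi)=\sum_{k<t/L}\iint_{[kL,(k+1)L]^2}1\{|\varphi(s)-\varphi(s')|\le L^{4/5}\}\,ds\,ds'.
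\]
Take any grid of cubes with side of order $L^{4/5}$. By Cauchy--Schwarz, $\Theta_L$ is comparable to the sum, over blocks and cubes, of the squared occupation times. For $A\ge1$, call $\varphi$ \emph{$A$-tame} if it has at most $At$ jumps and $\Theta_L(\varphi)\le AtL^{0.96}$ for all dyadic $L\le t$.

\begin{lemma}\label{edges}
If $\varphi$ is $A$-tame, then $\sum_{b\in\Z}\bQ[K^{(b)}]\le CAt$.
\end{lemma}

\begin{proof}
We first sharpen Lemma~\ref{late}, and then bound the lengths of the edges.

\step{1} We claim that
\begin{equation}\label{K51}
\bQ[K_\tau]\le CAt\,\tau^{-0.51},\qquad\tau\ge1.
\end{equation}
By \eqref{rec}, it suffices to prove this bound for $\bQ[\sum_iP_i]$. As explained there, we may drop the second term in \eqref{meet}. Put $\sigma=2\tau^{1.02}$ and $r=\tau^{0.7}$. Meetings after age $\sigma$ contribute at most $Ct\sigma^{-1/2}$.

Call a particle wild if it moves more than $r$ from its birthplace by age $\sigma$. If $Y_i$ meets $Y_j$, $j>i$, at an age in $(2\tau,\sigma]$, then $t_j-t_i\le\sigma$ and one of the following holds.
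\begin{itemize}
\item \emph{$Y_i$ moves more than $r$ between the ages $\tau$ and $\sigma$.} This has conditional probability at most $C\exp(-c\tau^{0.38})$.

\item \emph{$j$ is wild, or $i$ is already wild at age $\tau$.} These events are $\cG_i$-measurable. By \eqref{ent} with conditioning on $\cY_0$, the $\bQ$-expected number of wild particles is at most $Ct\tau^{-0.38}$. By \eqref{meet}, \eqref{pi} and Cauchy--Schwarz, the contribution is at most $C\bQ[\sum_{j\text{ wild}}\pi_j]\le Ct\tau^{-0.69}$.

\item \emph{$|x_i-x_j|\le3r$.} Let $L$ be the smaller of $t$ and the least dyadic number $\ge\sigma$. If $\tau\le t^{8/7}$, then $r\le L^{4/5}$, and the expected number of such pairs is at most $C\Theta_L\le CAt\tau^{0.98}$. Otherwise it is at most $Ct^2\le Ct\tau^{7/8}$. Each pair contributes at most $C\tau^{-3/2}$.
\end{itemize}
This proves \eqref{K51}.

\step{2} The sum $\sum_bK^{(b)}$ is at most the sum of the distances between the two ends of the edges. Cut each edge at the dyadic ages $\tau\ge\tau_*$ of the particle that carries it, where $\tau_*$ is a large dyadic constant. By \eqref{R}, the pieces with age at most $\tau_*$ contribute at most $Ct$.

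An edge that reaches an age greater than $\tau$ ends in the death of a particle that is at least as old. So there are at most $2K_\tau$ pieces with ages in $(\tau,2\tau]$. Put $a=\tau^{0.505}$. Starting at age $\tau$, record the successive times at which $Y_i$ is farther than $a$ from its position at the previous record. Let $O_i$ be the number of records up to age $2\tau$. A piece containing $o$ records has displacement at most $(o+2)(a+1)$.

Given $\cG_i$, we have $O_i\ge k$ with probability at most $(Ce^{-c\tau^{0.01}})^k$. Hence \eqref{ent} gives $\bQ[\sum_iO_i]\le\beta\bQ[K_\tau]+Cte^{-c\tau^{0.01}}$. By \eqref{K51}, the pieces with ages in $(\tau,2\tau]$ contribute at most $CAt\tau^{-0.005}$, which is summable over dyadic $\tau$.
\end{proof}

\begin{proposition}\label{fast}
For all $A\ge1$ and $k\in\N$ there is a $B\ge1$ such that, for large dyadic $t$, the $A$-tame paths of duration $t$ with $\max|\varphi|\ge Bt/\log t$ have weight at most $t^{-k}$.
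\end{proposition}

\begin{proof}
Let $\cC(A,R)$ be the set of $A$-tame paths with $\max\varphi^1\ge R$, where $R\ge6$. For an integer $b\in[R/2,R]$, define the fold
\[
\Phi_b(x)=(b-|x^1-b|,x^2,\dots,x^5).
\]
The preimage of a cube lies in the union of two cubes. So $\Phi_b$ maps $\cC(A,R)$ into $\cC(C_1A,R/2)\cap\{\max\varphi^1=b\}$ for a universal $C_1$. \emph{These sets are disjoint for different $b$.}

Split the births according to their side. By both parts of Lemma~\ref{comp} and reflection invariance,
\[
w(\Phi_b\varphi)\ge w(\varphi)\exp(-\beta\,\bQ_\varphi[K^{(b)}]).
\]
Let $\nu_b$ be the number of jumps of the first coordinate out of level $b$. A folded path has $2^{\nu_b}$ equally likely preimages. Hence $\ES[2^{-\nu_b}F(\Phi_bX)]=\ES[F(X);\max X^1\le b]$ for all $F\ge0$. It follows that
\[
z(\cC(C_1A,R/2))\ge e^{(\gamma-\lambda_1)t}\,\ES\Big[w(X)\sum_b2^{-\nu_b}e^{-\beta\bQ_X[K^{(b)}]};\,\cC(A,R)\Big].
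\]
On $\cC(A,R)$ we have $\sum_b(\nu_b+\bQ_X[K^{(b)}])\le CAt$, by Lemma~\ref{edges}. There are at least $R/3$ values of $b$, so convexity gives
\[
z(\cC(C_1A,R/2))\ge\tfrac13R\,e^{-CAt/R}\,z(\cC(A,R)).
\]
Iterate this $2k+1$ times, starting from $R=Bt/\log t$. If $B$ is large in terms of $A$ and $k$, then each step gains a factor at least $t^{1/2}$. Since $z\le1$, we obtain $z(\cC(A,Bt/\log t))\le t^{-k-1/2}$. Now sum over the ten coordinate directions.
\end{proof}

\subsection{Completion of the proof}\label{S3.6}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\lambda_0=\lambda_1$, then \eqref{H} holds. If $\lambda_1=\lambda_2$, then it also holds, by the Paley--Zygmund inequality for $u(0,T)$. By H\"older's inequality, $p\mapsto p\lambda_p$ is convex, so $\lambda_1<\lambda_2$ implies $\lambda_p<\lambda_{p+1}$ for all $p\ge1$. It therefore suffices to refute \eqref{H}.

Assume \eqref{H}. We choose constants $A,k$, then $B$, then $J$, and finally a large dyadic $t$. Let $\varphi$, of duration $T$, be the path provided by Proposition~\ref{freq} for the finitely many sets described in Steps 1--3.

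\step{1} Let $L\le t$ be dyadic, and let $r$ be the least dyadic number $\ge L^{4/5}$. Let $\cA_L$ consist of the paths of duration $L$, with at most $L^2$ jumps, for which $m_D\ge L^{0.95}$ for some dyadic cube $D$ of side $r$. Proposition~\ref{slow} and a union bound give $z(\cA_L)\le\exp(-cL^{0.1})$ for $L\ge L_0$.

Call a time bad if its $L$-block lies in $\cA_L$ or has more than $L^2$ jumps, or if its window has more than $r$ jumps. The bad times of $\varphi$ have total measure at most
\[
CT(L^{-0.1}\log L+L^{-1}+L^{-0.3})\le CTL^{-0.05}.
\]
A window with at most $r$ jumps is attached to every cube of side $r$ that it visits. So in each block the good times spent in any one such cube have measure at most $L^{0.95}$. Consequently $\Theta_L(\varphi)\le CTL^{0.95}$, a bound that is trivial for $L<L_0$. Apply Markov's inequality and sum over $L$. For every dyadic $t'\le t$, at most a fraction $C/A$ of the $t'$-blocks of $\varphi$ fail to be $A$-tame.

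\step{2} Fix $A$ and $k$ with $C/A+C_0/k\le\frac18$, and take $B$ from Proposition~\ref{fast}. Let $r_0$ be the least dyadic number $\ge2Bt/\log t$. For $1\le j\le J$, put $t_j=2^{-j}t$ and $r_j=2^{-j}r_0$. Call a $t_j$-block slow if it stays within distance $r_j$ of its starting point. The $A$-tame blocks that are not slow have weight at most $t_j^{-k}$. Hence, for each $j$, at least $\frac78$ of the $t_j$-blocks of $\varphi$ are slow.

\step{3} For a path of duration $t$, let $n_j$ be its number of slow $t_j$-blocks. Let $\cA^*$ consist of the paths with at most $4C_0t$ jumps and $\sum_{j=1}^J2^{-j}n_j\ge J/2$. By Step 2 and Markov's inequality, at least half of the $t$-blocks of $\varphi$ lie in $\cA^*$.

Classify the paths in $\cA^*$ by recording which $t_j$-blocks are slow, and the dyadic cube of side $r_j$ in which each $t_j$-block starts. For fixed $J$ there are $t^{o(1)}$ classes. Within one class, Proposition~\ref{slow} applies with $L=t$ and, for $D$ of side $r_j$, with $m_D$ equal to $t_j$ times the number of slow $t_j$-blocks starting in $D$. (Cubes with $m_D=0$ are omitted.) We have
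\[
\sum_D\frac{m_D^2}{t\,r_D}\ge\sum_{j=1}^J\frac{n_jt_j^2}{t\,r_j}=\frac t{r_0}\sum_{j=1}^J2^{-j}n_j\ge\frac{J\log t}{8B}.
\]
Thus $z(\cA^*)\le t^{11-cJ/B}$, which is at most $t^{-3C_0}$ when $J$ is large. By Proposition~\ref{freq}, at most one third of the $t$-blocks of $\varphi$ lie in $\cA^*$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

Section~\ref{S4.1} contains a decoupling inequality for the environment. It is applied to one path in Section~\ref{S4.2} and to $p$ paths in Section~\ref{S4.3}. The quenched exponent is identified in Section~\ref{S4.4}. Constants do not depend on $\kappa\ge1$.

Put $\|(x,t)\|=1+|x|+|t|^{1/2}$. Let $a=d+\frac74$ in case (a) and $a=d$ in case (b). Define
\[
b=2a-d-2,\qquad H=\|\cdot\|^{-a},\qquad\Psi=\|\cdot\|^{-b}.
\]
Then $4<b<a<d+2$. Balls of radius $R$ have volume of order $R^{d+2}$, so $H*H\le C\Psi$, where $*$ is space-time convolution.

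View $\Gamma$ as a convolution operator. The kernel of $e^{t(\Gamma-\epsilon)}$ decays exponentially in $t+|x|$ in case (a), and is a finite-range random walk kernel in case (b). In both cases
\begin{equation}\label{ker}
e^{t(\Gamma-\epsilon)}(0,x)\le CH(x,t),\qquad t\ge0.
\end{equation}

\subsection{A decoupling inequality}\label{S4.1}

We say that a functional $F$ of the trajectory has \emph{influence} $f\ge0$ if
\[
|F(\xi)-F(\xi')|\le\sum_x\int f(x,t)\,|\xi(x,t)-\xi'(x,t)|\,dt.
\]
All influences below are bounded, integrable, not a.e.\ zero, and supported in a bounded time interval. Put $I(f,f')=\sum_x\int f\,(\Psi*f')\,dt$.

\begin{lemma}\label{decouple}
There is an $\varepsilon_0>0$ such that, if $F_1,\dots,F_p$ have influences $f_j$ with $\|\Psi*f_j\|_\infty\le\varepsilon_0$, then
\[
\Big|\log\EE\,e^{F_1+\cdots+F_p}-\sum_j\log\EE\,e^{F_j}\Big|\le C_p\sum_{i<j}I(f_i,f_j).
\]
\end{lemma}

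\begin{proof}
In Steps 1--3 we start the process from a fixed configuration at time $-T$, before the supports of the $f_j$, and we freeze the spins outside a finite box $\Lambda$.

\step{1} Let $\bar c=\sup c$. Construct the process from unit-intensity Poisson marks $(x,t,v)$ with $v\in[0,2\bar c]$. A mark flips a $0$ at $x$ if $v<c(x,\xi)$, and flips a $1$ at $x$ if $v>2\bar c-c(x,\xi)$.

For $F$ with influence $f$, let $U(r,\omega,\eta)$ be the logarithm of the conditional expectation of $e^F$, given the past $\omega$ before time $r$ and the configuration $\eta$ at time $r$. Put
\[
\delta(y,r)=\sup_{\omega,\eta}|U(r,\omega,\eta)-U(r,\omega,\eta^y)|\le\|f\|_1,\qquad y\in\Lambda,
\]
and $\delta=0$ outside $\Lambda$. Run $\xi$ from $\eta$ and $\xi'$ from $\eta^y$ with the same marks after time $r$, and tilt the law of the marks by $e^{F(\xi)}$. Let $m(x,t)$ be the tilted probability that $\xi(x,t)\ne\xi'(x,t)$. By Jensen's inequality,
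\[
U(r,\omega,\eta)-U(r,\omega,\eta^y)\le\sum_x\int_r^\infty f(x,t)\,m(x,t)\,dt.
\]
A mark at $(x,t)$ either flips $\xi(x,t)$ or leaves $\xi$ unchanged. Its tilted intensity therefore lies in $[e^{-\delta(x,t)},e^{\delta(x,t)}]$.

Write $\chi=|\xi-\xi'|$. If $\chi(x)=0$, then the marks that create a disagreement at $x$ have measure at most $(\Gamma\chi)(x)$. If $\chi(x)=1$, then those that remove it have measure at least $\epsilon-(\Gamma\chi)(x)$. Hence
\[
\partial_tm\le e^\delta\Gamma m-e^{-\delta}\epsilon m\le(\Gamma-\epsilon)m+(e^\delta-1)(\Gamma+\epsilon)m.
\]
Let $\psi\ge0$ be the solution of the adjoint linear equation
\[
-\partial_r\psi=(\Gamma-\epsilon)\psi+(\Gamma+\epsilon)[(e^\delta-1)\psi]+f
\]
that vanishes at large times. Pairing it with $m$ shows that $\delta\le\psi$.

\step{2} By Duhamel's formula and \eqref{ker},
\[
\psi(\cdot,r)\le C_2\,H*f+C_2\,H*\big[(e^\delta-1)\psi1_{\{t\ge r\}}\big]
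\]
at time $r$, for some constant $C_2$. The triangle inequality for $\|\cdot\|$ gives $H(z)H(z')\le2^aH(z+z')[H(z)+H(z')]$. It follows that
\[
H*(H*f)^2\le2^{a+1}\|H*H*f\|_\infty\,H*f\le C\varepsilon_0\,H*f.
\]
Suppose that $\psi\le2C_2H*f$ on $\Lambda\times[r,\infty)$. For small $\varepsilon_0$ we then have $\psi\le1$ and $e^\delta-1\le2\psi$ there, and the last two bounds improve the estimate to $\psi\le\frac32C_2H*f$. Now $\psi$ and $H*f>0$ are continuous in time, and $\Lambda$ is finite. So the estimate propagates backwards to all times, and
\begin{equation}\label{delta}
\delta\le2C_2\,H*f\le1.
\end{equation}

\step{3} Consider the martingales $\EE[e^{F_j}\mid\cF_r]$. A flip at $x$ at time $r$ multiplies the $j$-th one by $e^{\alpha_j}$, where $|\alpha_j|\le2C_2(H*f_j)(x,r)$. Their product has drift equal to itself times
\[
\sum_xc(x,\xi)\Big[\prod_je^{\alpha_j}-1-\sum_j(e^{\alpha_j}-1)\Big].
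\]
In modulus this factor is at most $C_p\sum_{i<j}\sum_x(H*f_i)(H*f_j)$. Its time integral is at most $C_p\sum_{i<j}I(f_i,f_j)$, because $H*H\le C\Psi$. Gronwall's inequality gives the claim for the process started from a fixed configuration.

\step{4} Let $\Lambda\uparrow\Z^d$, which preserves the claim and \eqref{delta}. Draw the configuration at time $-T$ from the Bernoulli measure. By \eqref{delta} and the Efron--Stein inequality, the variance of $\log\EE[e^{F_j}\mid\xi_{-T}]$ is at most $C\sum_y(H*f_j)(y,-T)^2$. This tends to $0$ as $T\to\infty$, since $2a>d$. These conditional expectations are bounded, so the claim passes to the stationary process.
\end{proof}

\subsection{The annealed path measure}\label{S4.2}

For a skeleton $S=(S_0,\dots,S_n)$, let
\[
F_S=\log\ES^S\Big[\exp\Big(\gamma\int_0^n\xi(X_s,-s)\,ds\Big)\Big],\qquad W(S)=\EE\,e^{F_S}.
\]
The bridges are independent, so $F_S$ is a sum of $n$ terms, one for each unit interval. The $k$-th term has influence $f_{S,k}(x,-s)=\gamma e^\gamma\,\PS^S(X_s=x)1_{[k,k+1)}(s)$. Write $f_S=\sum_kf_{S,k}$.

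For each $s\in(0,1)$,
\begin{equation}\label{spread}
\lim_{\kappa\to\infty}\sup_{x,y}\PS(X_s=x\mid X_1=y)=0.
\end{equation}
Indeed, given the numbers of jumps of the first coordinate in each direction, $X_s^1$ is a difference of independent binomials. The total number of these jumps tends to infinity in conditional probability, uniformly in $y$.

Fix $b'\in(4,b)$. Since $\Psi(x,t)\le(1+|x|)^{b'-b}(1+|t|)^{-b'/2}$, \eqref{spread} yields
\[
(\Psi*f_{S,k})(x,-s)\le o(1)\,(1+|s-k|)^{-b'/2}\qquad\text{as }\kappa\to\infty,
\]
uniformly in all variables. As $b'/2>2$, there is an $\eta=\eta(\kappa)\to0$ such that $\|\Psi*f_S\|_\infty\le\eta$ and, by Lemma~\ref{decouple},
\begin{equation}\label{mult}
e^{-\eta}\le\frac{W(S\circ S')}{W(S)W(S')}\le e^\eta
\end{equation}
for all concatenations $S\circ S'$. In particular, for some $\lambda$,
\begin{equation}\label{EZ}
|\log\EE Z_n-\lambda n|\le\eta\qquad\text{for all }n.
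\end{equation}
Let $\mu_n$ be the law of the increments of the skeleton tilted by $W$. It is symmetric, and by \eqref{mult} the density of $\mu_{n+m}$ with respect to $\mu_n\otimes\mu_m$ lies in $[e^{-2\eta},e^{2\eta}]$.

\begin{lemma}\label{anti}
Fix $\alpha>0$ and let $\kappa$ be large. Under $\mu_n$, the sum of $m$ consecutive increments takes any given value with conditional probability at most $Cm^{-d/2+\alpha}$, given all other increments.
\end{lemma}

\begin{proof}
Let $\phi_i(\omega)=\mu_{2^i}[\cos(\omega\cdot S_{2^i})]$ and $y_i=1-|\phi_i(\omega)|$, for $\omega\in[-\pi,\pi]^d$. Since $1\le W\le e^\gamma$ when $n=1$, we have $y_0\ge c|\omega|^2$. Apply the density bound to the non-negative functions $1\pm\cos$, to get
\[
y_{i+1}\ge e^{-2\eta}\,y_i(2-y_i).
\]
Fix $\alpha'>0$ and let $\eta$ be small. The iterates of this increasing map grow by a factor at least $2^{2/(2+\alpha')}$ while they are below a small constant. After a bounded number of further steps they exceed $1-2^{-d}$, and they stay there. Thus $|\phi_i(\omega)|\le2^{-d}$ whenever $2^i\ge C|\omega|^{-2-\alpha'}$.

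Among the $m$ increments select consecutive stretches of lengths $1,2,\dots,2^h$, with $h$ maximal, and condition on the rest. By \eqref{mult}, the conditional law is at most $e^{C\eta(h+1)}\bigotimes_{i\le h}\mu_{2^i}$. By Fourier inversion, the probability in question is at most
\[
Ce^{C\eta h}\int1\wedge\big(2^h|\omega|^{2+\alpha'}\big)^{-d}\,d\omega\le Cm^{C\eta-d/(2+\alpha')}.
\]
Choose $\alpha'$ and $\eta$ small.
\end{proof}

\subsection{Higher moments}\label{S4.3}

Let $p\ge2$. By Lemma~\ref{decouple} and H\"older's inequality,
\begin{equation}\label{mom}
\frac{\EE Z_n^p}{(\EE Z_n)^p}\le\mu_n^{\otimes p}\Big[\exp\Big(C_p\sum_{i<j}I(f_{S^i},f_{S^j})\Big)\Big]
\le\sup_{S'}\mu_n\Big[\exp\Big(C_p'\sum_kV_k\Big)\Big],
\end{equation}
where $V_k=I(f_{S,k},f_{S'})\le C\eta$ is a function of $S_k$ and $S_{k+1}$.

Take $\alpha=(b-4)/4$, and let $m=k-j-1\ge1$. Condition on $S_0,\dots,S_{j+1}$. At each time, the conditional mean of $f_{S,k}$ has total mass at most $C$ and, by Lemma~\ref{anti}, maximum at most $Cm^{-d/2+\alpha}$. Split $\Psi$ according to whether $\|\cdot\|\le\sqrt m$. Using $2<b<d+2$, we find
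\[
\mu_n[V_k\mid S_0,\dots,S_{j+1}]\le Cm^{-d/2+\alpha}m^{(d+2-b)/2}+Cm^{1-b/2}\le Cm^{-1-\alpha}.
\]
Therefore, uniformly in $j$, $n$ and $S'$,
\[
\mu_n\Big[\sum_{k\ge j}V_k\,\Big|\,S_0,\dots,S_{j+1}\Big]\le C\eta+C\sum_{m\ge1}\big(\eta\wedge m^{-1-\alpha}\big)=:\eta',
\]
and $\eta'\to0$ as $\kappa\to\infty$. Successive conditioning, as in Khasminskii's lemma, gives $\mu_n[(\sum_kV_k)^l]\le l!\,(\eta')^l$. So the right-hand side of \eqref{mom} is at most $2$ for large $\kappa$. Together with \eqref{EZ} and $Z_n\le Z_t\le e^\gamma Z_n$ for $n=\lfloor t\rfloor$, this yields
\begin{equation}\label{Lp}
\inf_t\EE[e^{-\lambda t}Z_t]>0,\qquad\sup_t\EE[(e^{-\lambda t}Z_t)^p]<\infty.
\end{equation}

\subsection{The quenched exponent}\label{S4.4}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $p\ge2$. Let $n$ be dyadic. By symmetry and the density bound, the second moment of the endpoint grows by a factor at most $2e^{2\eta}$ when $n$ is doubled. Hence $\mu_n(|S_n|>n^{2/3})\to0$ when $\eta$ is small.

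Let $Z_n'$ be the contribution of $\{|X_n|\le n^{2/3}\}$ to $Z_n$. By \eqref{Lp} and the Paley--Zygmund inequality, $\PP(Z_n'\ge ce^{\lambda n})\ge c$. From any such endpoint, the walk is at $0$ after a further time $n^{5/6}$ with probability $e^{-o(n)}$. Since $\xi\ge0$,
\[
\PP\big(u(0,n+n^{5/6})\ge e^{\lambda n-o(n)}\big)\ge c.
\]
As $\lambda_0$ is deterministic, $\lambda_0\ge\lambda$. On the other hand, \eqref{Lp} gives $\limsup_{t\to\infty}(pt)^{-1}\log\EE[u(0,t)^p]\le\lambda$. By Jensen's inequality, $\lambda_1,\dots,\lambda_p$ exist and $\lambda_0=\lambda_1=\cdots=\lambda_p=\lambda$. The remaining claims are \eqref{Lp}.
\end{proof}

\end{document}
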